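\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\TE}{\mathcal{E}}
\newcommand{\Net}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\delay}{\nearrow_\delta}
\newcommand{\Delay}{\textnormal{\textsc{MinReachDelay}}\xspace}
\newcommand{\yes}{\emph{yes}}
\newcommand{\no}{\emph{no}}

\title{Temporal Reachability Minimization:\\ A Short Proof for Delaying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the task of confining a spreading process in a temporal graph~$\TG$
to at most $r$~vertices by delaying at most $k$~connections.
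Molter, Renken, and Zschoche solved it in $O(r!\cdot k\cdot|\TG|)$ time.
We give a short, self-contained proof of their theorem, consisting of one lemma
on cuts and a two-way branching rule.
The simpler algorithm is also faster: it runs in
$O(4^r\cdot r\cdot k\cdot|\TG|)$ time.
\end{abstract}

\section{Introduction}

In a temporal graph, each connection is available only at certain times, and a
path has to use its connections in chronological order~\cite{KKK02}.
If the connections are contacts that can pass on a disease, then the vertices
reachable from the initially infected ones are those at risk.
This motivates the search for small modifications that leave few vertices
reachable.

Enright, Meeks, Mertzios, and Zamaraev~\cite{EMMZ19} investigated the removal of
connections for this purpose.
Deligkas and Potapov~\cite{DP20} proposed postponing them instead.
We use the formulation of their problem given by Molter, Renken, and
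Zschoche~\cite{MRZ21}.

\begin{center}
\begin{minipage}{0.95\textwidth}
\textsc{Minimizing Temporal Reachability by Delaying} (\Delay)\\[4pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & A temporal graph~$\TG$, a nonempty set~$S$ of its vertices,
and integers $k\ge 0$ and $r,\delta\ge 1$.\\
\textbf{Question:} & Is there a set of at most $k$ time-edges such that, once
each of them is delayed by~$\delta$, the set $S$ reaches at most $r$ vertices?
\end{tabularx}
\end{minipage}
\end{center}

The problem is NP-hard~\cite{DP20}.
The main theorem of Molter et al.~\cite[Theorem~3]{MRZ21} states that it can be
solved in $O(r!\cdot k\cdot|\TG|)$ time, whereas they show the deletion variant
to be W[1]-hard for the parameter~$r$.
Their proof of the algorithmic result takes six lemmas.
It passes to an auxiliary problem in which time-edges are slowed, reduces to a
single source, and builds a flow network that tests whether the spread can be
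confined to a given set~$R$.
If the test fails, then up to $|R|$ candidates for enlarging~$R$ are extracted
from a flow.

\paragraph{Our contribution.}
We prove this theorem with the better bound $O(4^r\cdot r\cdot k\cdot|\TG|)$,
for any number of sources and arbitrary traversal times.
Two changes shorten the proof.

First, the branching needs no information from a flow.
Take the latest time-edge leading from a vertex $v\in R$ to some
vertex $w\notin R$.
Either $w$ is reached, or $v$ is reached too late for \emph{all} of its
time-edges out of~$R$.
So we either add $w$ to~$R$ or are finished with~$v$, and each of these can
happen at most $r$~times.
Second, the time-edges selected by a cut can be delayed directly.
A delay may create new temporal paths, but these are harmless, as each selected
time-edge already has an endpoint on the source side of the cut.
As a result, we need neither the auxiliary problem, nor the reduction to one
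source, nor any analysis of a flow.
The only result we import is the Ford--Fulkerson algorithm.

Several ingredients come from earlier work.
Testing a set~$R$ by a cut in a time-expanded network, in which late arrivals
have infinite capacity, is the idea of Molter et al.~\cite{MRZ21}, and so is
growing~$R$ along the latest time-edges that leave it.
Our network is essentially theirs with the edge gadgets removed.
F\"uchsle, Molter, Niedermeier, and Renken~\cite{FMNR22} use a similar network
to test whether a connection between two vertices withstands delays.
Our bound on the search tree is in the spirit of the count of connected sets
with few neighbors by Fomin and Villanger~\cite{FV12}.

\section{Preliminaries}

We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$.
In running times, a factor~$k$ is to be read as~$1$ if $k=0$.

\paragraph{Temporal graphs.}
A \emph{temporal graph} $\TG=(V,(E_t)_{t=1}^{\tau},\gamma)$ has a vertex set~$V$
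and one set~$E_t$ of undirected edges for each time step $1\le t\le\tau$.
Its \emph{time-edges} are the pairs $e=(\{v,w\},t)$ with $\{v,w\}\in E_t$.
They form the set~$\TE$, and each has a \emph{traversal time} $\gamma(e)\in\NN$.
The size of~$\TG$ is $|\TG|:=|V|+\tau+|\TE|$.

The time-edge $e=(\{v,w\},t)$ can be used in either direction; it departs at
time~$t$ and arrives at time $t+\gamma(e)$.
A \emph{temporal path} is a path of time-edges, each of which departs no earlier
than its predecessor arrives.
Its \emph{arrival time} is that of its last time-edge, or~$0$ if the path is a
single vertex.

For $X\subseteq\TE$, we obtain $\TG\delay X$ from~$\TG$ by adding~$\delta$ to the
departure time of every time-edge in~$X$.
Traversal times are unchanged, and time-edges that come to coincide are both
kept.
Fix an instance $(\TG,S,k,r,\delta)$.
A vertex~$v$ is \emph{reached under~$X$} if $\TG\delay X$ has a temporal path
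from a vertex of~$S$ to~$v$.
A pair $(v,t)\in V\times\NN_0$ is \emph{reached under~$X$} if there is such a
path with arrival time at most~$t$.
We call $X$ a \emph{solution} if $|X|\le k$ and at most $r$~vertices are reached
under~$X$.

\paragraph{Networks.}
A \emph{network} is a directed multigraph with arc capacities in
$\NN\cup\{\infty\}$ and two disjoint sets of nodes, the \emph{sources} and the
\emph{sinks}.
A \emph{cut} is a node set~$Z$ that contains all sources and no sink.
An arc \emph{leaves}~$Z$ if its tail is in~$Z$ and its head is not.
The \emph{capacity} of~$Z$ is the total capacity of the arcs leaving it.
At most $k+1$ searches for an augmenting path give the following.

\begin{fact}[Ford and Fulkerson~\cite{FF62}]\label{fact:ff}
Whether a network with $N$ nodes and arcs has a cut of capacity at most~$k$ can
be decided in $O(k\cdot N)$ time.
\end{fact}

\paragraph{Preliminary observations.}
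The following property of delays has no counterpart for deletions.

\begin{observation}\label{obs:step}
Let $X\subseteq\TE$ and $e=(\{v,w\},t)\in\TE$, and let $(v,t)$ be reached
under~$X$.
Then $(w,t+\gamma(e)+\delta)$ is reached under~$X$.
If $e\notin X$, then so is $(w,t+\gamma(e))$.
\end{observation}
\begin{proof}
Take a temporal path from~$S$ in $\TG\delay X$ that arrives at~$v$ by time~$t$.
If it visits~$w$, stop there.
Otherwise append~$e$, which is delayed if and only if $e\in X$.
\end{proof}

\section{Parameterized by the Number of Reached Vertices}

In this section we prove our result.

\begin{theorem}\label{thm:main}
\Delay can be decided in $O(4^r\cdot r\cdot k\cdot|\TG|)$ time, and hence in
$O(r!\cdot k\cdot|\TG|)$ time.
\end{theorem}

Let $S\subseteq R\subseteq V$.
An \emph{exit} of~$R$ is a pair $(v,t)$ with $v\in R$ such that
$(\{v,w\},t)\in\TE$ for some $w\notin R$.
Note that exits refer to the undelayed graph~$\TG$.
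The proof has two steps.

\begin{description}
\item[Step 1 (testing a set):] Keeping the spread away from the exits of a given
set~$R$ is a cut problem.
\item[Step 2 (finding the set):] A binary search tree with at most $2r$ levels
produces all sets~$R$ that need to be tested.
\end{description}

We begin with Step~1.
The network $\Net(R)$ has node set $R\times\NN_0$.
(The algorithm will build it only up to time~$\tau$.)
Its sources are the nodes in $S\times\{0\}$, and its sinks are the exits of~$R$.
From every node $(v,t)$ there is a \emph{waiting arc} to $(v,t+1)$, of
capacity~$\infty$.
For every $e=(\{v,w\},t)\in\TE$ with $v,w\in R$, and for both orders of $v$
and~$w$, there are
\begin{itemize}
\item a \emph{punctual arc} from $(v,t)$ to $(w,t+\gamma(e))$, of capacity~$1$,
and
\item a \emph{late arc} from $(v,t)$ to $(w,t+\gamma(e)+\delta)$, of
capacity~$\infty$.
\end{itemize}

\begin{lemma}\label{lem:cut}
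Let $S\subseteq R\subseteq V$.
\begin{enumerate}
\item[(i)] If no exit of~$R$ is reached under $X\subseteq\TE$, then $\Net(R)$ has
a cut of capacity at most~$|X|$.
\item[(ii)] If $\Net(R)$ has a cut of capacity at most~$k$, then there is a set
$X\subseteq\TE$ with $|X|\le k$ under which only vertices of~$R$ are reached.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(i):}
The nodes reached under~$X$ form a cut~$Z$.
No waiting arc leaves~$Z$.
By Observation~\ref{obs:step}, no late arc leaves~$Z$ either, and a punctual arc
can leave~$Z$ only if its time-edge is in~$X$.
Of the two punctual arcs of a time-edge, at most one leaves~$Z$: if both tails
are in~$Z$, then, by waiting, so are both heads.
Thus $Z$ has capacity at most~$|X|$.

\textbf{(ii):}
Let $Z$ be a cut of capacity at most~$k$, so no waiting or late arc leaves~$Z$.
Let $X$ be the set of time-edges that have a punctual arc leaving~$Z$.
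Then $|X|\le k$.
We claim that if a temporal path from~$S$ in $\TG\delay X$ ends in~$w$ with
arrival time~$a$, then $(w,a)\in Z$, and in particular $w\in R$.

We use induction on the length of the path.
For a single vertex, $(w,0)$ is a source.
Otherwise, let the last step go from~$v$ to~$w$, and let $e=(\{v,w\},t)\in\TE$ be
the time-edge it uses, where $t$ is the departure time before any delay.
\begin{itemize}
\item If $e\notin X$, then $a=t+\gamma(e)$, and the path arrives at~$v$ by
time~$t$.
By induction and waiting, $(v,t)\in Z$.
So $(v,t)$ is not an exit, which gives $w\in R$.
As $e\notin X$, its punctual arc from $(v,t)$ to $(w,a)$ does not leave~$Z$.
\item If $e\in X$, then $a=t+\gamma(e)+\delta$.
By the definition of~$X$, we have $v,w\in R$, and $Z$ contains $(v,t)$ or
$(w,t)$.
A late arc leads from $(v,t)$ to $(w,a)$, and waiting arcs lead from $(w,t)$ to
$(w,a)$.
\end{itemize}
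In both cases $(w,a)\in Z$.
\end{proof}

Step~2 is carried out by Algorithm~\ref{alg:main}.
Besides~$R$, it keeps a set $C\subseteq R$ of vertices for which it has guessed
that none of their exits is reached.

\begin{algorithm}[ht]
\KwIn{An instance $(\TG,S,k,r,\delta)$ of \Delay.}
\KwOut{The value of $g(S,\emptyset)$.}
\SetKwProg{Fn}{function}{}{end}
\Fn{$g(R,C)$}{
  \lIf{$|R|>r$}{\KwRet{\no}}
  \If{\textnormal{no time-edge of $\TG$ joins $R\setminus C$ to
      $V\setminus R$}}{
    \KwRet{\textnormal{whether $\Net(R)$ has a cut of capacity at
      most~$k$}}\label{line:test}\;
  }
  pick $(\{v,w\},t)\in\TE$ with $v\in R\setminus C$ and $w\notin R$ such that
    $t$ is maximum\label{line:pick}\;
  \KwRet{$g(R\cup\{w\},\,C)\ \lor\ g(R,\,C\cup\{v\})$}\;
}
\caption{The search tree for Theorem~\ref{thm:main}.}
\label{alg:main}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
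We show that Algorithm~\ref{alg:main} returns \yes{} if and only if there is a
solution.

\textbf{($\Rightarrow$):}
The answer \yes{} originates in line~\ref{line:test}, where $S\subseteq R$ and
$|R|\le r$.
So Lemma~\ref{lem:cut}(ii) provides a solution.

\textbf{($\Leftarrow$):}
Let $X$ be a solution.
Say that a call $g(R,C)$ is \emph{good} if, under~$X$,
\[
\text{every vertex of $R$ is reached, and no exit $(u,t')$ of $R$ with $u\in C$
is reached.}
\]
The call $g(S,\emptyset)$ is good.
Suppose that a good call picks $(\{v,w\},t)$ in line~\ref{line:pick}.
\begin{itemize}
\item If $(v,t)$ is reached, then so is~$w$, by Observation~\ref{obs:step}.
Adding $w$ to~$R$ creates no new exits at vertices of~$C$.
Hence $g(R\cup\{w\},C)$ is good.
\item If $(v,t)$ is not reached, then neither is any exit $(v,t')$ of~$R$,
because $t'\le t$ by the choice of~$t$.
Hence $g(R,C\cup\{v\})$ is good.
\end{itemize}
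Each recursive call enlarges $R$ or~$C$, so following good calls leads to a good
call that does not branch.
It has $|R|\le r$ since $X$ is a solution, so it ends in line~\ref{line:test}.
There, every exit of~$R$ is at a vertex of~$C$ and is therefore not reached.
By Lemma~\ref{lem:cut}(i), this call returns \yes, and thus so does the
algorithm.

It remains to bound the running time.
The sum $|R|+|C|$ is initially at least~$1$ and grows by one from each level of
the search tree to the next.
A call that branches has $|C|<|R|\le r$, so the sum never exceeds~$2r$.
The search tree is thus binary with at most $2r$ levels, and it has fewer than
$4^r$ nodes.

Apart from line~\ref{line:test}, a call takes $O(|\TG|)$ time.
In line~\ref{line:test}, we omit all nodes later than~$\tau$.
This preserves the minimum capacity of a cut: none of these nodes is a sink and
no arc goes back in time, so adding all of them to a cut never increases its
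capacity.
What remains has at most $r(\tau+1)$ nodes and $r\tau+4|\TE|$ arcs, and can be
built in $O(r\cdot|\TG|)$ time.\footnote{If empty layers are not counted in
$|\TG|$, replace $\NN_0$ in the definition of $\Net(R)$ by the set consisting
of~$0$ and the at most $3|\TE|$ times $t$, $t+\gamma(e)$, $t+\gamma(e)+\delta$,
and let waiting arcs join consecutive times.
Lemma~\ref{lem:cut} and its proof are unchanged, and the network again has size
$O(r\cdot|\TG|)$.
As for the network of~\cite{MRZ21}, the times must then be put in order.
This takes one sorting pass at the start, which for constant~$\gamma$ is a
linear-time merge of three lists.}
By Fact~\ref{fact:ff}, the test takes $O(r\cdot k\cdot|\TG|)$ time, which gives
the first bound of the theorem.
The second follows from $4^r r/r!=4\cdot 4^{r-1}/(r-1)!\le 4\mathrm{e}^4$.
\end{proof}

\section{Conclusion}

\Delay reduces to fewer than $4^r$ minimum cut computations, and the sets~$R$ to
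be tested depend on neither $k$ nor~$\delta$.
The proof also locates the difference between delaying and deleting in
Observation~\ref{obs:step}: once the spread has arrived in time for a time-edge,
no delay can keep it from the other endpoint.
We leave open whether the base~$4$ can be lowered, for example by using cut
values to prune the search tree.

\end{document}
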